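\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Decay Asymptotics by Symmetrization]
{A Short Proof of the Decay Asymptotics for the Planar Viscous
Camassa-Holm Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Camassa-Holm, Navier-Stokes-$\alpha$, Oseen vortex, decay,
symmetrization}
\subjclass[2020]{35Q35, 35B40}

\begin{abstract}
We give an elementary proof of Bjorland's first and second order
asymptotics for the vorticity of the 2-D viscous Camassa-Holm equations.
Both expansions follow from one bilinear estimate in unweighted Lebesgue
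spaces, which exploits the oddness of the filtered Biot-Savart kernel.
Spectral theory, Lyapunov-Perron equations and weighted bounds on the
solution are not needed. The proof requires smallness only in $L^1$ and
gives the large time estimates in every $L^p$, $1\leq p\leq\infty$.
\end{abstract}

\maketitle

\section{Introduction}

For a fixed length $\alpha>0$, the viscous Camassa-Holm equations (VCHE)
are the system
\begin{align*}
v_t+u\cdot\nabla v+v\cdot(\nabla u)^T+\nabla p&=\triangle v,\\
u=H_\alpha v,\qquad \nabla\cdot u&=0,
\end{align*}
in which the filter $H_\alpha=(1-\alpha^2\triangle)^{-1}$ smooths the
transporting velocity. Their origin and their use as a turbulence model are
explained in \cite{HMR} and \cite{FHT}; existence and energy decay in the
whole space are treated in \cite{BS}. In the plane the vorticity
$\tv=\nabla\times v$ obeys
\begin{equation}\label{PDE}
\tv_t+u\cdot\nabla\tv=\triangle\tv,\qquad u=B(H_\alpha\tv),\qquad
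\tv(0)=\tv_0,
\end{equation}
where $B$ is the Biot-Savart operator. Our subject is the behavior of small
solutions of \eqref{PDE} as $t\to\infty$.

When $\alpha=0$, \eqref{PDE} is the Navier-Stokes vorticity equation.
Convergence to the Oseen vortex was proved in that case by Giga and Kambe
\cite{GK} for small data, by Carpio \cite{Ca} for small circulation, and by
Gallay and Wayne \cite{GW2} in general. Higher order terms were computed in
\cite{GW1} by means of invariant manifolds in weighted spaces, a method
recently extended to fractional dissipation in \cite{HLZ}. For $\alpha>0$
the first two terms were found by Bjorland \cite{Bj}. The filter makes the
equation non-autonomous in self-similar variables, so he adapted the
discrete Lyapunov-Perron scheme of \cite{CHT} to a sequence of time-one
maps. That argument also needs the spectral theory of the rescaled
Laplacian and weighted estimates for the filter and the solution. We know
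of no later proof of his expansions.

Here we stay in the original variables and subtract the expected profile in
Duhamel's formula. The usual estimate of the nonlinear term shows that an
error of relative size $s^{-\mu}$ at times $s<t$ contributes
\[
\int_0^t (t-s)^{-1/2}\,s^{-1/2}\,s^{-\mu}\,ds
\]
at time $t$. This is of order $t^{-\mu}$ only if $\mu<\frac12$, which is
not enough to see the second term. However, the kernel $K$ of $BH_\alpha$
is odd and $|x||K(x)|$ is bounded. Exchanging the two variables in the
quadratic term therefore puts a second derivative on the heat kernel, and
the factor $s^{-1/2}$ becomes $t^{-1/2}$ (Lemma \ref{lemma:key}). The whole
range $\mu<1$ is then available, and each expansion takes a few lines.

The ingredients have a history. Subtracting a Gaussian in the integral
equation and absorbing a small term is the approach of \cite{GK}. The
exchange of variables is the symmetrization of Delort \cite{De} and
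Schochet \cite{Sc} for the Euler equations; the same two properties of a
kernel control the second moment of aggregation-diffusion equations in
\cite{KS}. Our time-weighted norms are of Kato's type \cite{Ka}. The
cancellations in Lemma \ref{lemma:radial} appear in \cite{GW1} and
\cite{Bj}. What we add is the observation that the symmetrized estimate
replaces the whole weighted theory, up to and including second order.

Sections 2 and 3 fix notation and describe the two kernels. Section 4
treats existence and decay for arbitrary integrable data, and Section 5
contains the bilinear estimate. The two expansions are derived in Sections
6 and 7. Apart from textbook facts, the only result we quote is Nash's
inequality. The statements below are Theorems 1.1--1.3 of \cite{Bj}. They
involve the norm $\|\cdot\|_m$ of the space $L^2(m)$, defined in Section 2,
and the quantities
\begin{gather*}
\Omega(x,t)=\frac{1}{4\pi(1+t)}e^{-\frac{|x|^2}{4(1+t)}},\qquad
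\Gamma=\Omega-\alpha^2\triangle\Omega,\\
a=\int_{\R^2}\tv_0\,dx,\qquad b=-\int_{\R^2}x\,\tv_0\,dx.
\end{gather*}

\begin{Theorem}\label{thm:existence}
For every $\tv_0\in L^1(\R^2)$, equation \eqref{PDE} has exactly one mild
solution $\tv\in L^\infty([0,\infty);L^1(\R^2))$. With an absolute constant
$C$,
\[
|\tv(t)|_p\leq Ct^{-(1-\frac1p)}|\tv_0|_1,\qquad t>0,\quad
1\leq p\leq\infty.
\]
\end{Theorem}

\begin{Theorem}\label{thm:first}
Let $0<\mu<\frac12$. There is $r_0>0$ such that, whenever
$\tv_0\in L^2(2)$ and $\|\tv_0\|_2\leq r_0$,
\[
|\tv(t)-a\Gamma(t)|_p\leq C_{\mu,\alpha}\|\tv_0\|_2\,(1+t)^{-1-\mu+\frac1p}.
\]
This holds for $t\geq0$ if $1\leq p\leq2$, and for $t\geq1$ if
$2<p\leq\infty$.
\end{Theorem}

\begin{Theorem}\label{thm:second}
Let $\frac12<\mu<1$. There is $r_0>0$ such that, whenever
$\tv_0\in L^2(3)$ and $\|\tv_0\|_3\leq r_0$,
\[
|\tv(t)-a\Gamma(t)-b\cdot\nabla\Gamma(t)|_p
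\leq C_{\mu,\alpha}\|\tv_0\|_3\,(1+t)^{-1-\mu+\frac1p}
\]
for the same $t$ and $p$ as in Theorem \ref{thm:first}.
\end{Theorem}

\begin{Remark}
The last two statements in \cite{Bj} leave the range of $p$ implicit; the
proof there treats $1\leq p\leq 2$. For $p>2$ the time $t=0$ must be
excluded, since $\tv_0$ need not lie in $L^p$. Also, $b$ is printed in
\cite{Bj} without the minus sign. The sign is forced by
$\int x_i\partial_i\Gamma\,dx=-1$: reversing it changes the profile by
$2b\cdot\nabla\Gamma$, whose $L^1$ norm is of order $|b|t^{-1/2}$ and so
exceeds the error term when $b\neq0$.
\end{Remark}

\section{Notation}

We write $|\cdot|_p$ for the norm of $L^p(\R^2)$. The letter $C$ denotes
absolute constants; any dependence on parameters is shown by subscripts.
The heat kernel is $\Phi(x,t)=(4\pi t)^{-1}e^{-|x|^2/4t}$, so that
$\Omega(t)=\Phi(1+t)$. The operator $B$ is convolution with
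$x^\perp/(2\pi|x|^2)$, where $x^\perp=(-x_2,x_1)$. A convolution of two
vector fields includes their scalar product.

For a function $f$ of $x$, and for $t>0$, put
\[
[f]_t=|f|_1+t|f|_\infty .
\]
By H\"older's inequality,
\begin{equation}\label{interp}
|f|_p\leq t^{-1+\frac1p}[f]_t,\qquad 1\leq p\leq\infty .
\end{equation}
For a function $f$ of $(x,t)$, put
\[
N_\mu(f)=\sup_{t>0}\,t^\mu[f(t)]_t,
\]
and let $N_{\mu,T}(f)$ be the same supremum over $0<t\leq T$. Thus
$N_\mu(f)<\infty$ says that $f$ decays faster than the heat kernel by the
factor $t^{-\mu}$.

Weights are applied only to the initial data. We set
\[
M_\gamma=\int_{\R^2}|x|^\gamma|\tv_0|\,dx,\qquad
\|f\|_m^2=\int_{\R^2}(1+|x|^2)^m|f|^2\,dx,
\]
and $L^2(m)$ is the space on which $\|\cdot\|_m$ is finite. The
Cauchy-Schwarz inequality gives
\begin{equation}\label{moments}
M_\gamma\leq C_{\gamma,m}\|\tv_0\|_m,\qquad 0\leq\gamma<m-1 .
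\end{equation}

\section{Preliminaries}

We first combine the filter and the Biot-Savart law into a single kernel.

\begin{Lemma}\label{lemma:kernel}
For $f\in L^1$ we have $B(H_\alpha f)=K*f$, where $K(x)=x^\perp k(|x|)$ for
a scalar function $k$, and
\begin{equation}\label{Kbound}
|K(x)|\leq\min\Big(\frac1{2\pi|x|},\frac1\alpha\Big).
\end{equation}
In particular $K$ is odd and divergence free.
\end{Lemma}

\begin{proof}
The filter is convolution with $\int_0^\infty e^{-s}\Phi(\alpha^2s)\,ds$,
and $B(\Phi(t))$ is the Oseen velocity
$\frac{x^\perp}{2\pi|x|^2}(1-e^{-|x|^2/4t})$. Since
$|x|^{-1}*\Phi(t)\leq Ct^{-1/2}$, Fubini's theorem applies and yields
\[
K(x)=\frac{x^\perp}{2\pi|x|^2}\int_0^\infty e^{-s}
\big(1-e^{-|x|^2/(4\alpha^2s)}\big)\,ds .
\]
Now \eqref{Kbound} follows from $0\leq1-e^{-r}\leq\min(1,\sqrt r)$. A
bounded field of this form is $\nabla^\perp$ of a radial Lipschitz
function, so its divergence vanishes.
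\end{proof}

For the heat kernel, scaling shows that
\begin{equation}\label{heat}
[\nabla^j\Phi(\tau)]_t\leq C_j\,t^{-j/2},\qquad \tau\geq t/2,\quad j\geq 0.
\end{equation}
The next lemma is a form of the moment expansion in \cite{DZ}.

\begin{Lemma}\label{lemma:linear}
If $\tv_0\in L^1$ and $M_{2\mu}<\infty$, then
\begin{align*}
N_\mu(e^{t\triangle}\tv_0-a\Phi)&\leq CM_{2\mu},&&0\leq\mu\leq\tfrac12,\\
N_\mu(e^{t\triangle}\tv_0-a\Phi-b\cdot\nabla\Phi)&\leq CM_{2\mu},
&&\tfrac12\leq\mu\leq1 .
\end{align*}
\end{Lemma}

\begin{proof}
The two functions are the integrals against $\tv_0(y)\,dy$ of
\[
\Phi(\cdot-y,t)-\Phi(\cdot,t)\quad\text{and}\quad
\Phi(\cdot-y,t)-\Phi(\cdot,t)+y\cdot\nabla\Phi(\cdot,t).
\]
Let $\rho=|y|/\sqrt t$. By Taylor's formula and \eqref{heat}, the
$[\,\cdot\,]_t$ norms of these expressions are at most $C\min(1,\rho)$ and
$C\min(\rho,\rho^2)$ respectively. In the corresponding range of $\mu$,
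each minimum is at most $\rho^{2\mu}=t^{-\mu}|y|^{2\mu}$. Integrate in $y$.
\end{proof}

\section{The Vorticity Problem}

Define the symmetric bilinear forms
\begin{align*}
Q(f,g)&=\tfrac12\big((K*f)\,g+(K*g)\,f\big),\\
\cB(f,g)(t)&=\int_0^t\nabla\Phi(t-s)*Q(f(s),g(s))\,ds .
\end{align*}
Since $u\cdot\nabla\tv=\nabla\cdot Q(\tv,\tv)$, a mild solution of
\eqref{PDE} is a solution of
\begin{equation}\label{mild}
\tv=e^{t\triangle}\tv_0-\cB(\tv,\tv).
\end{equation}
The material of this section is standard. As in \cite{Bj}, the filter
allows a contraction argument in $L^1$. The decay bound is quoted there
from \cite{CL}; we prove it by Nash's method \cite{Na} in the iterated form
of \cite{FS}.

\begin{Theorem}\label{thm:global}
For $\tv_0\in L^1$, equation \eqref{mild} has exactly one solution in
$L^\infty([0,\infty);L^1)$. It satisfies
\begin{equation}\label{apriori}
|\tv(t)|_1\leq|\tv_0|_1,\qquad |\tv(t)|_2\leq|\tv_0|_2,\qquad
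N_0(\tv)\leq C|\tv_0|_1,
\end{equation}
where $|\tv_0|_2$ may be infinite.
\end{Theorem}

\begin{proof}
\emph{Local solution.} For $0\leq n\leq4$ let
$\|f\|_{Y_n}=\max_{j\leq n}\sup_{0<t\leq T}t^{j/2}|\nabla^jf(t)|_1$.
Leibniz's rule and $|K|\leq\alpha^{-1}$ give
$|\nabla^jQ(f,g)(s)|_1\leq C\alpha^{-1}s^{-j/2}\|f\|_{Y_n}\|g\|_{Y_n}$ for
$j\leq n$. In $\nabla^j\cB(f,g)(t)$, let the derivatives fall on $\Phi$
when $s<t/2$ and on $Q$ when $s>t/2$. This shows
\[
\|\cB(f,g)\|_{Y_n}\leq C\alpha^{-1}\sqrt T\,\|f\|_{Y_n}\|g\|_{Y_n}.
\]
The case $n=0$, applied on successive short intervals, proves uniqueness.
As $\|e^{t\triangle}\tv_0\|_{Y_4}\leq C|\tv_0|_1$, the case $n=4$ gives a
solution by contraction, for a time $T$ depending only on $\alpha$ and an
upper bound for $|\tv_0|_1$. Moreover $\tv(t)\to\tv_0$ in $L^1$ as $t\to0$.

\emph{Global solution.} Since $W^{4,1}\subset W^{2,\infty}$, on compact
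subintervals of $(0,T]$ the solution is bounded in
$W^{2,1}\cap W^{2,\infty}$, and by \eqref{PDE} its time derivative is
bounded in $L^1\cap L^\infty$. The field $u$ is bounded and divergence
free. Hence, for $\phi\in C^2(\R)$ with $\phi(0)=0$, integration by parts
gives
\begin{equation}\label{energy}
\frac{d}{dt}\int\phi(\tv)\,dx=-\int\phi''(\tv)|\nabla\tv|^2\,dx .
\end{equation}
The function $\phi_\delta(r)=\sqrt{r^2+\delta^2}-\delta$ is convex and
Lipschitz, so $\int\phi_\delta(\tv(t))\leq\int\phi_\delta(\tv_0)$. We have
$\phi_\delta\uparrow|r|$ as $\delta\downarrow0$, and
$2\delta\phi_\delta\uparrow r^2$ as $\delta\uparrow\infty$. This proves the
first two bounds in \eqref{apriori}. The first allows the construction to
be repeated with the same $T$, so the solution is global.

\emph{Decay.} Nash's inequality \cite{Na} states that
$|g|_2^4\leq C_0|g|_1^2|\nabla g|_2^2$ for $g\in L^1\cap H^1(\R^2)$. Let
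$y_p=|\tv|_p^p$ for $p=1,2,4,\dots$. Taking $\phi(r)=r^{2p}$ in
\eqref{energy} and $g=\tv^p$, we get
\[
y_{2p}'=-\frac{2(2p-1)}{p}|\nabla g|_2^2
\leq-\frac{2p-1}{C_0\,p}\,\frac{y_{2p}^2}{y_p^2}
\]
as long as $\tv(t)\neq0$. Suppose that $y_p\leq A_p^p\,t^{1-p}$, as is true
for $p=1$ with $A_1=|\tv_0|_1$. Integrating the resulting lower bound for
$(1/y_{2p})'$ gives $y_{2p}\leq C_0\,p\,A_p^{2p}\,t^{1-2p}$. We may thus
take $A_{2p}=(C_0p)^{1/(2p)}A_p$. Since
$\prod_{j\geq0}(C_02^j)^{2^{-j-1}}=2C_0$, letting $p\to\infty$ gives
$t|\tv(t)|_\infty\leq2C_0|\tv_0|_1$.
\end{proof}

Together with \eqref{interp}, this proves Theorem \ref{thm:existence}.

\section{The Bilinear Estimate}

The following lemma is the main step. It uses only that $K$ is odd and that
$|K(x)|\leq1/(2\pi|x|)$.

\begin{Lemma}\label{lemma:key}
For $f,g\in L^1\cap L^\infty$ and $0<s<t$,
\[
[\nabla\Phi(t-s)*Q(f,g)]_t\leq\frac{C}{\sqrt{t(t-s)}}\,[f]_s[g]_s .
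\]
\end{Lemma}

\begin{proof}
Suppose first that $s\geq t/2$. Splitting $K$ at $|x|=\sqrt s$ gives
\[
|K*f|_\infty\leq s^{1/2}|f|_\infty+s^{-1/2}|f|_1=s^{-1/2}[f]_s,
\]
and likewise for $g$. Therefore
$[Q(f,g)]_t\leq2[Q(f,g)]_s\leq Ct^{-1/2}[f]_s[g]_s$. Conclude by Young's
inequality, using $|\nabla\Phi(t-s)|_1=C(t-s)^{-1/2}$.

Suppose now that $s<t/2$, and put $\psi=\nabla\Phi(t-s)$. We have
\[
\psi*Q(f,g)=\frac12\iint\psi(\cdot-x)\cdot K(x-y)
\big(f(y)g(x)+f(x)g(y)\big)\,dx\,dy .
\]
Exchange $x$ and $y$ in the second term. As $K$ is odd,
\[
\psi*Q(f,g)=\frac12\iint\big(\psi(\cdot-x)-\psi(\cdot-y)\big)\cdot
K(x-y)\,f(y)g(x)\,dx\,dy .
\]
By \eqref{heat},
$[\psi(\cdot-x)-\psi(\cdot-y)]_t\leq|x-y|\,[\nabla\psi]_t\leq C|x-y|/t$.
The factor $|x-y|$ is cancelled by $K(x-y)$, so Minkowski's inequality
gives $[\psi*Q(f,g)]_t\leq Ct^{-1}|f|_1|g|_1$. This suffices because
$t\geq\sqrt{t(t-s)}$.
\end{proof}

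\begin{Corollary}\label{cor:bilinear}
There is an absolute constant $C_*$ with the following properties.

(i) If $\mu,\nu\geq0$ and $\mu+\nu<1$, then
\[
N_{\mu+\nu}(\cB(f,g))\leq\frac{C_*}{1-\mu-\nu}\,N_\mu(f)N_\nu(g),
\]
and the same is true of the suprema over $0<t\leq T$.

(ii) Let $0\leq\mu<1$ and $f=h-\cB(g,f)$. If $N_0(g)\leq(1-\mu)/(2C_*)$
and $N_{\mu,T}(f)<\infty$ for every $T$, then $N_\mu(f)\leq2N_\mu(h)$.
\end{Corollary}

\begin{proof}
For (i), integrate Lemma \ref{lemma:key} in $s$, noting that for
$\lambda=\mu+\nu$,
\[
\int_0^t\frac{s^{-\lambda}\,ds}{\sqrt{t(t-s)}}
=t^{-\lambda}\int_0^1\frac{\sigma^{-\lambda}\,d\sigma}{\sqrt{1-\sigma}}
\leq\frac{Ct^{-\lambda}}{1-\lambda}.
\]
In the situation of (ii), part (i) gives
$N_{\mu,T}(f)\leq N_\mu(h)+\frac12N_{\mu,T}(f)$. Subtract the last term and
let $T\to\infty$.
\end{proof}

The other fact we need is that a Gaussian interacts neither with itself nor
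with its first derivatives.

\begin{Lemma}\label{lemma:radial}
$\cB(\Phi,\Phi)=0$ and $\cB(\Phi,\partial_i\Phi)=0$ for $i=1,2$.
\end{Lemma}

\begin{proof}
Fix $x\neq0$. Reflecting $y$ in the line through $0$ and $x$ preserves
$\Phi(y,s)$ and reverses the sign of
$x\cdot K(x-y)=-(x\cdot y^\perp)k(|x-y|)$. Hence $x\cdot(K*\Phi)=0$. Since
$\nabla\Phi$ is parallel to $x$,
\[
\nabla\cdot Q(\Phi,\Phi)=(K*\Phi)\cdot\nabla\Phi=0 .
\]
Applying $\partial_i$ gives $2\nabla\cdot Q(\Phi,\partial_i\Phi)=0$.
Finally, $\nabla\Phi(t-s)*Q=\Phi(t-s)*(\nabla\cdot Q)$.
\end{proof}

\begin{Remark}
For small data, the bound $N_0(\tv)\leq C|\tv_0|_1$ also follows from
Corollary \ref{cor:bilinear}(i) with $\mu=\nu=0$, by contraction. So the
asymptotic results do not depend on Nash's inequality.
\end{Remark}

\section{First Order Asymptotic Behavior}

We compare $\tv$ with $a\Phi$. The difference between $\Phi$ and $\Gamma$
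is of lower order and is dealt with afterwards.

\begin{Theorem}\label{thm:firstscaled}
There is an absolute constant $\varepsilon_1>0$ such that, if
$|\tv_0|_1\leq\varepsilon_1$, $0<\mu\leq\frac12$ and $M_{2\mu}<\infty$,
then
\[
N_\mu(\tv-a\Phi)\leq CM_{2\mu}.
\]
\end{Theorem}

\begin{proof}
Let $f=\tv-a\Phi$ and $g=\tv+a\Phi$. Since $\cB$ is symmetric and
$\cB(\Phi,\Phi)=0$, we have $\cB(\tv,\tv)=\cB(g,f)$. Thus \eqref{mild}
reads
\[
f=(e^{t\triangle}\tv_0-a\Phi)-\cB(g,f).
\]
By \eqref{apriori} and $|a|\leq|\tv_0|_1$, both $N_0(f)$ and $N_0(g)$ are
at most $C\varepsilon_1$. Choose $\varepsilon_1$ so that this is at most
$1/(4C_*)$. As $N_{\mu,T}(f)\leq T^\mu N_0(f)<\infty$, Corollary
\ref{cor:bilinear}(ii) applies, and Lemma \ref{lemma:linear} gives the
result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
By \eqref{moments} we can choose $r_0$ so that
$|\tv_0|_1\leq\varepsilon_1$, and we have
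$|a|+M_{2\mu}\leq C_\mu\|\tv_0\|_2$ because $2\mu<1$. Next,
\[
\Gamma(t)-\Phi(t)=\int_0^1\triangle\Phi(t+\sigma)\,d\sigma
-\alpha^2\triangle\Phi(t+1),
\]
so \eqref{heat} gives
\begin{equation}\label{profile}
[\Gamma(t)-\Phi(t)]_t+[\nabla\Gamma(t)-\nabla\Phi(t)]_t
\leq C(1+\alpha^2)\,t^{-1},\qquad t\geq1 .
\end{equation}
For $t\geq1$, Theorem \ref{thm:firstscaled} and \eqref{profile} yield
$[\tv(t)-a\Gamma(t)]_t\leq C_{\mu,\alpha}\|\tv_0\|_2\,t^{-\mu}$, and
\eqref{interp} gives the claim for every $p$. For $0\leq t\leq1$ and
$1\leq p\leq2$ it is enough to observe that
$|\tv(t)|_p\leq|\tv_0|_1+|\tv_0|_2\leq C\|\tv_0\|_2$ by \eqref{apriori},
and that $|\Gamma(t)|_p\leq C(1+\alpha^2)$.
\end{proof}

\section{Second Order Asymptotic Behavior}

We repeat the argument with one more term in the profile. The new source
term is quadratic in the first order error, which is already under control.

\begin{Theorem}\label{thm:secondscaled}
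There is an absolute constant $\varepsilon_2>0$ such that, if
$\frac12<\mu<1$, $|\tv_0|_1\leq\varepsilon_2(1-\mu)$ and
$M_{2\mu}<\infty$, then
\[
N_\mu(\tv-a\Phi-b\cdot\nabla\Phi)\leq CM_{2\mu}.
\]
\end{Theorem}

\begin{proof}
Let $f=\tv-a\Phi$ and $r=f-b\cdot\nabla\Phi$. By Lemma \ref{lemma:radial},
\[
\cB(\tv,\tv)=\cB(2a\Phi,f)+\cB(f,f)=\cB(2a\Phi,r)+\cB(f,f).
\]
Therefore
\[
r=h-\cB(2a\Phi,r),\qquad
h=(e^{t\triangle}\tv_0-a\Phi-b\cdot\nabla\Phi)-\cB(f,f).
\]
Choose $\varepsilon_2\leq\varepsilon_1$ with
$2\varepsilon_2N_0(\Phi)\leq1/(2C_*)$, so that
$N_0(2a\Phi)\leq(1-\mu)/(2C_*)$. Also
$N_{\mu,T}(r)\leq T^\mu N_0(f)+C|b|T^{\mu-1/2}<\infty$. Corollary
\ref{cor:bilinear}(ii) gives $N_\mu(r)\leq2N_\mu(h)$.

The first part of $h$ is bounded by Lemma \ref{lemma:linear}. For the
second, use Corollary \ref{cor:bilinear}(i), Theorem \ref{thm:firstscaled}
with exponent $\mu/2$, and the Cauchy-Schwarz inequality
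$M_\mu^2\leq|\tv_0|_1M_{2\mu}$:
\[
N_\mu(\cB(f,f))\leq\frac{C_*}{1-\mu}N_{\mu/2}(f)^2
\leq\frac{C}{1-\mu}M_\mu^2\leq CM_{2\mu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
By \eqref{moments} we can choose $r_0$ so that
$|\tv_0|_1\leq\varepsilon_2(1-\mu)$, and we have
$|a|+|b|+M_{2\mu}\leq C_\mu\|\tv_0\|_3$ because $2\mu<2$. For $t\geq1$,
Theorem \ref{thm:secondscaled} and \eqref{profile} yield
\[
[\tv(t)-a\Gamma(t)-b\cdot\nabla\Gamma(t)]_t
\leq C_{\mu,\alpha}\|\tv_0\|_3\,t^{-\mu},
\]
and \eqref{interp} gives the claim for every $p$. For $0\leq t\leq1$ and
$1\leq p\leq2$, each of the three terms has $L^p$ norm at most
$C(1+\alpha^2)\|\tv_0\|_3$, by \eqref{apriori} and the formula for
$\Gamma$.
\end{proof}

\end{document}
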